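\documentclass{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{thm:stable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\fixed}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\begin{document}

\title{A short proof of stability for A/QI triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbott and Manning proved that if $(G,X,H)$ is an A/QI triple and $G$ is finitely generated, then $H$ is a stable subgroup of $G$. We give a short proof, which uses one slim quadrilateral, one pigeonhole argument, and the Morse lemma in $X$. The same method recovers the axiomatic form of their theorem and the key step in their description of the boundary of a cone-off.
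\end{abstract}
\maketitle

\section{Introduction}

An action of a finitely generated group on a hyperbolic space usually forgets most of the word metric. Nevertheless, a little properness along an orbit can force the corresponding subgroup to be hyperbolically placed in the Cayley graph. Sisto showed this for hyperbolically embedded subgroups, and hence for loxodromic WPD elements \cite{Sisto}. Abbott and Manning \cite{AM} extended his theorem to the following setting, where the subgroup need not be almost malnormal.

\begin{definition}\label{def:acyl}
An isometric action of $G$ on a metric space $X$ is \emph{weakly acylindrical along} $Y\subseteq X$ if each $\varepsilon\ge0$ admits an $R(\varepsilon)>0$ with this property: for $x,y\in Y$ at distance at least $R(\varepsilon)$, only finitely many elements of $G$ move both $x$ and $y$ by at most $\varepsilon$. The action is \emph{acylindrical along} $Y$ if, in addition, the number of these elements is bounded in terms of $\varepsilon$.
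\end{definition}

\begin{definition}
Let $G$ act isometrically on a Gromov hyperbolic geodesic space $X$, and let $H<G$ be infinite and finitely generated. Then $(G,X,H)$ is an \emph{A/QI triple} if an orbit map $h\mapsto hx_0$ embeds $H$ quasi-isometrically in $X$ and the action of $G$ is acylindrical along $Hx_0$.
\end{definition}

The purpose of this note is to give a short proof of their stability theorem.

\begin{theorem}[{\cite[Theorem 1.5]{AM}}]\label{thm:stable}
If $(G,X,H)$ is an A/QI triple with $G$ finitely generated, then $H$ is stable in $G$.
\end{theorem}

Stability, a notion due to Durham--Taylor \cite{DurhamTaylor}, is recalled in Definition~\ref{def:stable}. As in \cite{AM}, the space $X$ need not be proper, the action need not be cobounded, and only weak acylindricity is used.

Here is the idea. We measure progress from $a\in H$ to $b\in H$ by a single real-valued function, a Gromov product in $X$. There is a constant $E$ such that a step of length $L$ in $G$ makes progress at most $E$, provided it is taken far enough from $H$. How far is enough depends on $L$, but $E$ does not. Taking $L$ much larger than $E$, we see that travel far from $H$ is too slow for a quasi-geodesic.

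The proof in \cite{AM} follows Sisto's. It combines two geometric separation lemmas with a lower bound on the length of a path avoiding an annulus. That bound is proved by a case analysis of how many sub-annuli the path approaches in $X$. Stability then follows by a theorem of Tran \cite{Tran}. We know of no other proof for general $H$, but there is related work on cyclic subgroups. For acylindrical actions, Goldsborough--Sisto \cite[Lemma 2.5]{GS} derive a divergence estimate from one of Mathieu--Sisto \cite[Proposition 10.4]{MS}. For WPD elements, Ding--Yang \cite{DY} obtain sublinear contraction in the word metric from geometric separation and a generalized Morse lemma.

The closest result to our argument is a lemma of Choi \cite[Lemma 3.1]{Choi}. It says that a bounded step, taken far enough away in the word metric, has uniformly bounded projection to a given segment of a WPD axis. Proposition~\ref{prop:slow} is an analogue for arbitrary $H$, uniform in the segment. The pigeonhole argument in Lemma~\ref{lem:finite} is a form of the one behind Choi's lemma and \cite[Lemma 3.3]{Sisto}. The final count is the classical way to pass from contraction to the Morse property; see \cite[Section 6]{MM} and \cite{ACGH}.

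The simplification lies in how little is needed to join these ideas. The Gromov product replaces nearest-point projection, so no facts about projections are required. Sampling a quasi-geodesic at one fixed scale replaces the annuli, the divergence and contraction estimates, and the taming of quasi-geodesics. Tran's theorem is not needed either. The only outside result in the proof of Theorem~\ref{thm:stable} is the Morse lemma for hyperbolic spaces.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the hyperbolic geometry, and Section~\ref{sec:finite} contains the one use of acylindricity. Theorem~\ref{thm:stable} is proved in Section~\ref{sec:stable}. Section~\ref{sec:further}, which is not needed for that proof, applies the same lemmas to two other results of \cite{AM}.

\section{Preliminaries}\label{sec:prelim}

Neighborhoods are closed. A geodesic space is \emph{$\delta$--hyperbolic} if its geodesic triangles are $\delta$--slim; its geodesic quadrilaterals are then $2\delta$--slim. For $\tau\ge1$, a \emph{$\tau$--quasi-geodesic} is a map $\gamma$ from an interval to a metric space, not necessarily continuous, with
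\[
\tau^{-1}|s-t|-\tau\le d(\gamma(s),\gamma(t))\le\tau|s-t|+\tau\qquad\text{for all }s,t.
\]

\begin{theorem}[Morse lemma, {\cite[III.H.1.7]{BH}}]\label{thm:morse}
In a $\delta$--hyperbolic geodesic space, two $\tau$--quasi-geodesic segments with the same endpoints are at Hausdorff distance at most a constant $M(\tau,\delta)$.
\end{theorem}

Given points $p,q$ of a geodesic space $X$, consider the Gromov product
\[
f(x)=(x\mid q)_p=\tfrac12\bigl(d_X(p,x)+d_X(p,q)-d_X(x,q)\bigr).
\]
By the triangle inequality, $f$ is $1$--Lipschitz and takes values in $[0,d_X(p,q)]$. On a geodesic $[p,q]$ it is the distance from $p$.

\begin{lemma}\label{lem:quad}
Suppose $X$ is $\delta$--hyperbolic, $x,y\in X$, and $z\in[p,q]$ satisfies
\[
f(x)+2\delta<f(z)<f(y)-2\delta .
\]
Then $z$ is within $2\delta$ of every geodesic $[x,y]$.
\end{lemma}

\begin{proof}
Some $w\in[p,x]\cup[x,y]\cup[y,q]$ is within $2\delta$ of $z$, and so $f(x)<f(w)<f(y)$. If $w$ were on $[p,x]$, we would have
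\[
2f(x)-2f(w)=d_X(x,w)+d_X(w,q)-d_X(x,q)\ge0 .
\]
If $w$ were on $[y,q]$, we would have
\[
2f(w)-2f(y)=d_X(p,w)+d_X(w,y)-d_X(p,y)\ge0 .
\]
Both are impossible, so $w\in[x,y]$.
\end{proof}

\section{Acylindricity and finiteness}\label{sec:finite}

The next lemma needs neither hyperbolicity of $X$ nor finite generation of $G$.

\begin{lemma}\label{lem:finite}
Let $G$ act on $X$, weakly acylindrically along an orbit $Y=Hx_0$ whose bounded subsets are finite. Let $\varepsilon\ge0$ and let $F\subset X$ be finite. Let $A$ be the set of $g\in G$ for which the $\varepsilon$--neighborhood of $gF$ contains two points of $Y$ at distance at least $R(2\varepsilon)$. Then $A$ is a union of finitely many cosets $Hg$.
\end{lemma}

\begin{proof}
Clearly $HA=A$, and each coset in $A$ contains an element $g$ for which one of the two points is $x_0$. For this $g$ there are $u,v\in F$ and $y\in Y$ with
\[
d_X(gu,x_0)\le\varepsilon,\qquad d_X(gv,y)\le\varepsilon,\qquad R(2\varepsilon)\le d_X(x_0,y)\le\diam F+2\varepsilon .
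\]
There are finitely many such triples $(u,v,y)$. If $g$ and $g'$ have the same triple, then
\[
d_X(g'g^{-1}x_0,x_0)\le d_X(g'g^{-1}x_0,g'u)+d_X(g'u,x_0)\le2\varepsilon,
\]
and likewise $d_X(g'g^{-1}y,y)\le2\varepsilon$. By weak acylindricity, each triple therefore comes from only finitely many $g$.
\end{proof}

\section{Stability}\label{sec:stable}

We recall the definition and the statement to be proved.

\begin{definition}\label{def:stable}
A finitely generated subgroup $H$ of a finitely generated group $G$ is \emph{stable} if it is undistorted and the following holds for every finite generating set $S$ of $G$ and every $\tau\ge1$. There is a uniform bound on the Hausdorff distance between two $\tau$--quasi-geodesics in $\Cay(G,S)$ joining the same two points of $H$.
\end{definition}

\begin{mainagain}
If $(G,X,H)$ is an A/QI triple with $G$ finitely generated, then $H$ is stable in $G$.
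\end{mainagain}

Let $d_G$ be the word metric for an arbitrary finite generating set $S$, and let $\pi(g)=gx_0$. Since $\pi$ is Lipschitz on $G$ and is a quasi-isometric embedding on $H$, the subgroup $H$ is undistorted, and there is $\lambda\ge1$ with
\begin{align}
d_X(\pi(g),\pi(g'))&\le\lambda\, d_G(g,g') &&(g,g'\in G),\label{eq:lip}\\
d_G(h,h')&\le\lambda\, d_X(\pi(h),\pi(h'))+\lambda &&(h,h'\in H).\label{eq:qi}
\end{align}
Bounded subsets of $Y=\pi(H)$ are finite. Applying Theorem~\ref{thm:morse} to the images of word geodesics of $H$ gives a $\sigma$ such that geodesics with endpoints in $Y$ stay within $\sigma$ of $Y$.

\fixed{Throughout this section $X$ is $\delta$--hyperbolic, $\lambda$ and $\sigma$ are as above, and
\[
\varepsilon=2\delta+\sigma+1,\qquad R=R(2\varepsilon),\qquad E=R+2\sigma+4\delta .
\]
For $a,b\in H$ and $g\in G$ we write $f_{a,b}(g)=(\pi(g)\mid\pi(b))_{\pi(a)}$.}

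\begin{proposition}\label{prop:slow}
For every $L\ge 0$ there is a $K\ge L$ with the following property. If $a,b\in H$ and $g,g'\in G$ satisfy $d_G(g,g')\le L$ and $d_G(g,H)>K$, then
\[
f_{a,b}(g')-f_{a,b}(g)\le E .
\]
\end{proposition}

\begin{proof}
Choose a geodesic $[x_0,sx_0]$ for each of the finitely many $s\in G$ with $d_G(1,s)\le L$. Let $F$ be a finite set whose $1$--neighborhood contains all these geodesics, and let $A$ be the set from Lemma~\ref{lem:finite}. The function $d_G(\cdot,H)$ is constant on each coset $Hg$, so it is bounded on $A$ by some $K\ge L$.

Suppose that $g'=gs$ with $d_G(1,s)\le L$, and that $f_{a,b}(g')-f_{a,b}(g)>E$. The open interval $(f_{a,b}(g)+2\delta,\,f_{a,b}(g')-2\delta)$ has length greater than $R+2\sigma$. By Lemma~\ref{lem:quad}, there are thus two points of $[\pi(a),\pi(b)]$, at distance $R+2\sigma$ from each other, which lie within $2\delta$ of $g[x_0,sx_0]$. Moving each by at most $\sigma$ gives two points of $Y$ which are at least $R$ apart and lie within $\varepsilon$ of $gF$. Hence $g\in A$, and $d_G(g,H)\le K$.
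\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Moving points by at most $\frac12$ and increasing $\tau$ by $1$, we may restrict to quasi-geodesics with values in $G$. Given $\tau$, set
\[
N=\tau(\lambda E+1),\qquad L=\tau N+\tau,
\]
and take $K\ge L$ from Proposition~\ref{prop:slow}.

\smallskip
\emph{Step 1: a $\tau$--quasi-geodesic $\gamma\colon[0,T]\to G$ with endpoints in $H$ stays near $H$.}
Put $g_i=\gamma(iN)$ for $0\le i\le m=\lfloor T/N\rfloor$. Consecutive $g_i$ are at most $L$ apart, and every point of $\gamma$ is within $L$ of some $g_i$. Call an index $i$ \emph{near} if $d_G(g_i,H)\le K$. Both $0$ and $m$ are near, because $K\ge L$.

Let $i$ and $j=i+n$ be consecutive near indices, and choose $a,b\in H$ within $K$ of $g_i,g_j$ respectively. We follow $f_{a,b}$ along the sequence $a,g_{i+1},\dots,g_j,b$. It starts at $0$ and ends at $d_X(\pi(a),\pi(b))$. By \eqref{eq:lip}, it increases by at most $\lambda(K+L)\le2\lambda K$ in the first step and by at most $\lambda K$ in the last. By Proposition~\ref{prop:slow}, it increases by at most $E$ in each of the other $n-1$ steps. Thus
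\begin{equation}\label{eq:progress}
d_X(\pi(a),\pi(b))\le nE+3\lambda K .
\end{equation}
The lower quasi-geodesic inequality and \eqref{eq:qi} now give
\[
n(\lambda E+1)-\tau\le d_G(g_i,g_j)\le 2K+\lambda(nE+3\lambda K)+\lambda .
\]
Cancelling $n\lambda E$ leaves $n\le n_0:=\tau+2K+3\lambda^2K+\lambda$. So $\gamma$ lies within $K':=K+(n_0+1)L$ of $H$, and $K'$ does not depend on $\gamma$.

\smallskip
\emph{Step 2: two such quasi-geodesics with the same endpoints are close.}
For $u,v\in G$ within $K'$ of $H$, inequalities \eqref{eq:lip} and \eqref{eq:qi} give
\begin{equation}\label{eq:nbhd}
d_G(u,v)\le\lambda\, d_X(\pi(u),\pi(v))+c,\qquad\text{where } c=2K'+2\lambda^2K'+\lambda .
\end{equation}
Let $\gamma_1,\gamma_2$ be $\tau$--quasi-geodesics with the same endpoints in $H$. By Step~1, \eqref{eq:lip} and \eqref{eq:nbhd}, the maps $\pi\circ\gamma_1$ and $\pi\circ\gamma_2$ are $(\lambda\tau+c)$--quasi-geodesics in $X$. Their Hausdorff distance is therefore at most $M=M(\lambda\tau+c,\delta)$. By \eqref{eq:nbhd} again, the Hausdorff distance between $\gamma_1$ and $\gamma_2$ is at most $\lambda M+c$.
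\end{proof}

\section{Two further applications}\label{sec:further}

\subsection{The axiomatic version}
Abbott and Manning deduce Theorem~\ref{thm:stable} from a statement in which $X$ need not be hyperbolic, and which also covers Sisto's theorem \cite[Section 5.1]{AM}. Our argument gives that statement too. The hypotheses below are their axioms (S1), (S3) and (S4); axiom (S2) is not needed.

\begin{theorem}
Let a finitely generated group $G$ act isometrically on a geodesic space $X$, with orbit map $\pi$. Let $H<G$ be finitely generated, and suppose that $\pi|_H$ is a quasi-isometric embedding and that the action is weakly acylindrical along $Y=\pi(H)$. Suppose also that there are a nearest-point projection $\rho\colon X\to Y$ and a constant $C>0$ such that
\[
d_X(x,y)<d_X(x,Y)\quad\Longrightarrow\quad d_X(\rho(x),\rho(y))<C .
\]
Then for each $\tau$, the $\tau$--quasi-geodesics in a Cayley graph of $G$ with endpoints in $H$ lie in a uniform neighborhood of $H$.
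\end{theorem}

\begin{proof}
We replace Lemma~\ref{lem:quad} by the standard bounded geodesic image argument. Let $[u,v]$ stay at distance at least $3C$ from $Y$, and put $D=d_X(\rho(u),\rho(v))$. Its length is at most $d_X(u,Y)+D+d_X(v,Y)$. So it can be cut into an initial piece of length at most $d_X(u,Y)-C$, a terminal piece of length at most $d_X(v,Y)-C$, and at most $D/(2C)+2$ pieces of length at most $2C$. The endpoints of each piece project less than $C$ apart. Hence $D\le D/2+4C$, that is, $D\le8C$.

Now set $\varepsilon=3C+1$, $R=R(2\varepsilon)$ and $E=R+16C$. If $d_X(\rho(x),\rho(y))>E$, then any geodesic $[x,y]$ meets the $3C$--neighborhood of $Y$. Let $u,v$ be its first and last points there. By the previous paragraph, $d_X(\rho(x),\rho(u))\le 8C$ and $d_X(\rho(v),\rho(y))\le8C$. So $\rho(u)$ and $\rho(v)$ are points of $Y$ which are at least $R$ apart and lie within $3C$ of $[x,y]$.

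With the same choice of $F$ and $K$, this proves Proposition~\ref{prop:slow} for the function $f_{a,b}(g)=d_X(\pi(a),\rho(\pi(g)))$. Since $d_X(\rho(x),p)\le2d_X(x,p)$ for all $p\in Y$, inequality \eqref{eq:progress} holds with $6\lambda K$ in place of $3\lambda K$. The rest of Step~1 is unchanged.
\end{proof}

\subsection{The boundary of a cone-off}
Let $(G,X,H)$ be an A/QI triple in which $X$ is a graph and $x_0$ is a vertex. Here $G$ need not be finitely generated. Let $Y=Hx_0$, and form $\hat X$ by adding an edge between any two vertices that lie in a common translate of $Y$. By \cite[Theorem 1.6]{AM}, the boundary $\partial\hat X$ is homeomorphic to the complement in $\partial X$ of the limit sets of the translates of $Y$.

Abbott and Manning use results of Kapovich--Rafi \cite{KR} and Dowdall--Taylor \cite{DT} to reduce that theorem to the following statement. They prove the statement using Spriano's de-electrifications and a second characterization of acylindricity. It also follows directly from our two lemmas.

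\begin{proposition}
A quasi-geodesic ray $\gamma$ in $X$ which is bounded in $\hat X$ lies in a bounded neighborhood of some translate of $Y$.
\end{proposition}

\begin{proof}
We may assume that $\gamma$ starts at $x_0$ and takes values in the vertices. Let $M$ be its constant from Theorem~\ref{thm:morse}, let $\delta$ and $\sigma$ be as in Section~\ref{sec:stable}, and put $\varepsilon=M+2\delta+\sigma$.

There is an integer $k$ such that for every $n\in\mathbb N$ we can find vertices $x_0=y_0^n,\dots,y_k^n=\gamma(n)$ in which consecutive terms are equal or adjacent in $\hat X$. Let $f_n(x)=(x\mid\gamma(n))_{x_0}$, so that $f_n(y_0^n)=0$ and $f_n(y_k^n)\to\infty$. Let $j<k$ be the largest index for which $B=\sup_nf_n(y_j^n)$ is finite. Pass to a subsequence along which $f_n(y_{j+1}^n)\to\infty$. For large $n$ we have $d_X(y_j^n,y_{j+1}^n)>1$, so these two vertices lie in a common translate $g_nY$.

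Fix any $t$ with $d_X(x_0,\gamma(t))>B+2\delta+M$. For $n\ge t$, the point $\gamma(t)$ is within $M$ of some $z\in[x_0,\gamma(n)]$, and
\[
B+2\delta<f_n(z)\le d_X(x_0,\gamma(t))+M .
\]
For large $n$, Lemma~\ref{lem:quad} puts $z$ within $2\delta$ of $[y_j^n,y_{j+1}^n]$. Hence $\gamma(t)$ is within $\varepsilon$ of $g_nY$ for all large $n$.

Let $F$ consist of two such points $\gamma(t)$, at distance at least $R(2\varepsilon)+2\varepsilon$. By Lemma~\ref{lem:finite}, the elements $g_n^{-1}$ lie in finitely many cosets $Hg$. So a single translate $gY$ equals $g_nY$ for infinitely many $n$, and $\gamma(t)$ is within $\varepsilon$ of $gY$ for all large $t$.
\end{proof}

\end{document}
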